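\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{NaC}{Notation and Conventions}
\newtheorem{assu}{Assumption}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\Ol}[1]{\Omega^{#1}_{\log}}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coker}{Coker}

\title[Blow-ups which are not covered by affine spaces]
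{Blow-ups of affine spaces which are not covered by affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n \geq 3$ there is a smooth curve in $\A^{n}$ whose blow-up contains no open subset isomorphic to $\A^{n}$ and is not of class $\mc{A}$. Hence the classes $\mc{A}_{0}$ and $\mc{A}$ of Gromov and Forstneri\v{c} are not closed under blow-ups with smooth centers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

All varieties are complex, and open subsets of varieties are Zariski open.
Our subject is the behavior under blow-ups of the following two classes.

\begin{defi}[{\cite[\S 3.5]{Gro}, \cite[\S 6.4]{For}}]
A variety of dimension $n$ is \textit{of class $\mc{A}_{0}$}, or \textit{covered by affine spaces}, if it is a union of open subsets isomorphic to $\A^{n}$.
It is \textit{of class $\mc{A}$} if it is the complement of a closed subset of codimension at least two in a variety of class $\mc{A}_{0}$.
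\end{defi}

These varieties are the basic examples in algebraic Oka theory, and they also occur in the study of infinite transitivity \cite{APS, AKZ}.
Both classes are closed under blow-ups of points \cite{Gro, For}, and consequently the blow-up of $\A^{n}$ along a linear subspace is covered by affine spaces.

For arbitrary smooth centers, several consequences of being of class $\mc{A}$ are known to persist.
The blow-up is covered by open subsets \textit{of} $\A^{n}$ \cite{Gro, BHSV, B-B}.
F.\ L\'arusson and T.\ T.\ Truong \cite{L-T} proved that it is algebraically subelliptic, and S.\ Kaliman, F.\ Kutzschebauch and Truong \cite{KKT} extended this to a larger class of ambient varieties.
These results leave the question of whether the blow-up is again of class $\mc{A}$.
To our knowledge this was undecided even for a smooth curve in $\A^{3}$.

Our main theorem gives a negative answer in every dimension $n \geq 3$.
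This range is optimal, since on a surface only points need to be blown up.

\begin{thm}\label{thm:main}
Let $n \geq 3$, let $Z \subset \A^{n}$ be a smooth closed curve of genus at least two, and let $X=\Bl_{Z}\A^{n}$.
Suppose that $X$ is of class $\mc{A}$, or that $X$ has an open subset isomorphic to $\A^{n}$.
Then the following hold.
\begin{enumerate}
\item[\textup{(1)}] The canonical bundle of $Z$ is trivial.
\item[\textup{(2)}] If $n=3$, then $Z$ is isomorphic to a closed curve in $\A^{2}$.
\end{enumerate}
\end{thm}

For example, let $\ol{Z}$ be a smooth projective curve of genus $g \geq 2$ and let $p \in \ol{Z}$ be a non-Weierstrass point.
Then $K_{\ol{Z}} \not\sim (2g-2)p$, so $Z=\ol{Z} \setminus \{p\}$ has non-trivial canonical bundle.
Like every smooth affine curve, $Z$ has a closed embedding into $\A^{n}$ for each $n \geq 3$.
For no such embedding is $\Bl_{Z}\A^{n}$ of class $\mc{A}$.

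In dimension three we determine exactly which curves of genus at least two can occur.

\begin{cor}\label{cor:planar}
For a smooth affine curve $Z$ of genus at least two, the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $\Bl_{Z}\A^{3}$ is of class $\mc{A}_{0}$ for some closed embedding $Z \subset \A^{3}$.
\item[\textup{(2)}] $\Bl_{Z}\A^{3}$ is of class $\mc{A}$ for some closed embedding $Z \subset \A^{3}$.
\item[\textup{(3)}] $Z$ is isomorphic to a closed curve in $\A^{2}$.
\end{enumerate}
\end{cor}

The obstruction comes from a fibration theorem for affine hypersurfaces, in which no condition is imposed on the singularities or on the behavior at infinity.
Recall that a subring $R$ of a domain $R'$ is \textit{factorially closed} if every divisor in $R'$ of a non-zero element of $R$ belongs to $R$.

\begin{thm}\label{thm:fib}
Let $h \in \mc{O}(\A^{n})$ be irreducible and let $V=\A^{n} \setminus \{h=0\}$.
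Suppose that $b_{3}(V)=0$ and $b_{2}(V) \geq 3$.
Then $h$ belongs to a finitely generated, factorially closed subalgebra $R \subset \mc{O}(\A^{n})$ of dimension two with the following properties.
Let $\pi \colon \A^{n} \to B=\Spec R$ be the induced morphism, and let $\theta$ generate the canonical sheaf of the factorial surface $B$.
\begin{enumerate}
\item[\textup{(1)}] $\pi^{*}\theta$ is a regular $2$-form on $\A^{n}$.
\item[\textup{(2)}] Every logarithmic $2$-form on $V$ equals $\pi^{*}(f\theta/h)$ for some $f \in R$.
\end{enumerate}
\end{thm}

This also restricts hypersurfaces which are bundles over curves.

\begin{cor}\label{cor:hyp}
Suppose that a closed hypersurface in $\A^{n}$ is an $\A^{n-2}$-bundle over a smooth affine curve $Z$ of genus at least two.
Then $Z$ satisfies \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main}.
\end{cor}

Thus, when the canonical bundle of $Z$ is non-trivial, none of the varieties $T^{*}Z \times \A^{m}$ is a hypersurface in an affine space, although all of them have trivial tangent bundle.
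Our method needs the ambient space to be $\A^{n}$, and we make no claim about blow-ups of complete varieties.

In \S \ref{sec:pre} we collect the results on logarithmic forms and on subalgebras of polynomial rings that we use.
Theorem \ref{thm:fib} is proved in \S \ref{sec:fib}.
The vanishing of $b_{3}(V)$ restricts the monodromy of $h$, and this produces a large isotropic subspace in the first cohomology of a general fiber.
Such a subspace gives a pencil, as in the isotropic subspace theorems of F.\ Catanese \cite{Cat} and I.\ Bauer \cite{Bau}.
The essential point is that this one pencil accounts for all of $H^{2}(V)$ (Propositions \ref{prop:pencil} and \ref{prop:rank}).
In \S \ref{sec:main} we show that an affine space in $X$ meeting the exceptional divisor is an affine modification of $\A^{n}$ in the sense of \cite{K-Z}.
We then deduce Theorem \ref{thm:main} and the corollaries by taking residues.

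\begin{NaC}
Varieties, and in particular curves, are irreducible.
The genus of a curve is that of its smooth projective model.
Bundles are Zariski locally trivial.
Cohomology is taken in the classical topology, with real coefficients unless others are indicated.
We also write:
\begin{itemize}
\item $b_{k}(V)$: the $k$-th Betti number of $V$.
\item $\Ol{k}(V)$: the space $H^{0}(\ol{V}, \Omega^{k}_{\ol{V}}(\log D))$ of logarithmic $k$-forms on a smooth quasi-projective variety $V$. Here $\ol{V}$ is any smooth projective compactification whose boundary $D$ is a simple normal crossing divisor.
\item $\Res_{F}$: the Poincar\'e residue along a divisor $F$.
\item $\omega_{\Gamma}$: the dualizing sheaf of a curve $\Gamma$.
\end{itemize}
\end{NaC}

\section{Preliminaries}
\label{sec:pre}

Throughout this section $V$ is a smooth quasi-projective variety.
We denote the Hodge and weight filtrations by $F^{\bullet}$ and $W_{\bullet}$.

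\begin{thm}[{\cite[\S\S 2.3, 3.2]{Del}; see also \cite{P-S}}]\label{thm:del}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Logarithmic forms are closed, and taking cohomology classes identifies $\Ol{k}(V)$ with $F^{k}H^{k}(V, \C)$.
\item[\textup{(2)}] Pull-backs and cup products are morphisms of mixed Hodge structures. Such morphisms are strict for $F^{\bullet}$.
\item[\textup{(3)}] $W_{k}H^{k}(V)$ is the image of $H^{k}(\ol{V})$ for any smooth projective compactification $\ol{V}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:vanish}
Suppose that $b_{k}(V)=0$.
If a logarithmic $k$-form on a dense open subset $V' \subset V$ extends to a regular form on $V$, then it is zero.
\end{lem}

\begin{proof}
The extension is closed and its class is zero on $V$, hence on $V'$.
Apply Theorem \ref{thm:del} (1) to $V'$.
\end{proof}

We use Deligne's splitting $H^{k}(V, \C)=\bigoplus I^{p,q}$, which is compatible with morphisms and tensor products of mixed Hodge structures \cite[\S 3.1]{P-S}.
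For $a \in H^{k}(V)$, let $a^{+} \in \Ol{k}(V)$ be its component in $\bigoplus_{q}I^{k,q}=F^{k}H^{k}(V,\C)$.

\begin{lem}\label{lem:plus}
Let $a, b \in H^{1}(V)$.
\begin{enumerate}
\item[\textup{(1)}] $(a \cup b)^{+}=a^{+} \wedge b^{+}$.
\item[\textup{(2)}] If $H \subset H^{1}(V)$ is a mixed Hodge substructure and $a^{+} \in H \otimes \C$, then $a \in H$. In particular, $a^{+}=0$ implies $a=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^{1}(V, \C)=I^{1,0} \oplus I^{0,1} \oplus I^{1,1}$, and the cup product adds bidegrees. This gives (1).
Since $W_{0}H^{1}(V)=0$, complex conjugation interchanges $I^{1,0}$ and $I^{0,1}$.
In (2), the space $H \otimes \C$ contains the components $a^{1,0}$ and $a^{1,1}$ of $a^{+}$.
As $a$ is real, it contains $a^{0,1}=\ol{a^{1,0}}$ as well.
\end{proof}

The next statement is the logarithmic Castelnuovo--de Franchis theorem (see \cite{Bau}).
We include a proof of the version we need.

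\begin{lem}\label{lem:cdf}
Let $\Lambda \subset \Ol{1}(V)$ be a subspace of dimension at least two such that $\alpha \wedge \beta=0$ for all $\alpha, \beta \in \Lambda$.
Then there is a dominant morphism $p \colon V \to C$ to a smooth curve such that $\Lambda \subset p^{*}\Ol{1}(C)$.
\end{lem}

\begin{proof}
Take linearly independent $\alpha, \alpha' \in \Lambda$.
Then $\alpha'=g\alpha$ for a non-constant $g \in \C(V)$, and $dg \wedge \alpha=0$ because both forms are closed.
Each $\beta \in \Lambda$ is therefore of the form $u\,dg$ with $du \wedge dg=0$, so $u$ is algebraic over $\C(g)$.
Let $\ol{C}$ be the smooth projective curve whose function field is the algebraic closure of $\C(g)$ in $\C(V)$.
We obtain a rational map $p \colon V \dashrightarrow \ol{C}$, and $\beta=p^{*}\ol{\beta}$ for a rational form $\ol{\beta}$ on $\ol{C}$.

Resolve $p$ by a sequence $\wt{V} \to \ol{V}$ of blow-ups with smooth centers, keeping the inverse image of the boundary a simple normal crossing divisor.
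If $\ol{\beta}$ has a pole of order $m \geq 1$ at $c$, then $\beta$ has a pole of order $e(m-1)+1$ along each component of multiplicity $e$ of the fiber of $\wt V \to \ol C$ over $c$.
Hence $m=1$, and this whole fiber lies over $\ol{V} \setminus V$.
Let $C \subset \ol{C}$ be the complement of the poles of all the forms $\ol{\beta}$.

It remains to see that $p$ is defined at each $v \in V$.
Otherwise the fiber of $\wt{V} \to \ol{V}$ over $v$, which is rationally chain connected, maps onto $\ol{C}$.
Then $\ol{C} \cong \P^{1}$, so $\ol{\alpha}$ has a pole, and the fiber over this pole contains a point above $v$.
This is a contradiction.
\end{proof}

We also need two results on subalgebras of polynomial rings.

\begin{thm}[{\cite{Zar}}]\label{thm:zar}
If $\C \subset K \subset \C(\A^{n})$ is a subfield of transcendence degree at most two over $\C$, then $K \cap \mc{O}(\A^{n})$ is a finitely generated $\C$-algebra.
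\end{thm}

\begin{thm}[{\cite{CGM}}]\label{thm:cgm}
A two-dimensional factorially closed subalgebra of $\mc{O}(\A^{3})$ is a polynomial ring in two variables.
\end{thm}

Finally, we recall Rosenlicht's description of the dualizing sheaf.

\begin{thm}[{\cite[Chapter IV, \S 3]{Ser}}]\label{thm:ros}
Let $\nu \colon \Gamma^{\nu} \to \Gamma$ be the normalization of a curve and let $b \in \Gamma$.
The stalk $\omega_{\Gamma, b}$ consists of the rational $1$-forms $\eta$ such that
\[
\sum_{p \in \nu^{-1}(b)}\Res_{p}(f\eta)=0 \quad \text{for all } f \in \mc{O}_{\Gamma, b}.
\]
The sheaves $\omega_{\Gamma}/\nu_{*}\omega_{\Gamma^{\nu}}$ and $\nu_{*}\mc{O}_{\Gamma^{\nu}}/\mc{O}_{\Gamma}$ have the same length at $b$.
\end{thm}

\section{Proof of Theorem \ref{thm:fib}}
\label{sec:fib}

The following setting is fixed for the whole section.

\begin{assu}
The polynomial $h \in \mc{O}(\A^{n})$ is irreducible, and $V=\A^{n} \setminus \{h=0\}$ satisfies $b_{3}(V)=0$ and $b_{2}(V) \geq 3$.
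\end{assu}

Being irreducible, $h$ is not a polynomial of degree at least two in another polynomial.
By Bertini's theorem its general fiber is irreducible, that is, $\C(h)$ is algebraically closed in $\C(\A^{n})$.

Choose a finite set $\Sigma \subset \C^{*}$ such that $h \colon V \to \C^{*}$ is smooth and topologically locally trivial over $T \coloneqq \C^{*} \setminus \Sigma$.
Write $j \colon T \to \C^{*}$ for the inclusion.
Let $\Delta$ be a small disc around $0$ disjoint from $\Sigma$, and set $\Delta^{*}=\Delta \setminus \{0\}$.

Let $t \in T$ be any point and set $\Phi=h^{-1}(t)$.
Let $\gamma \in \pi_{1}(T,t)$ be a loop which runs to $\Delta^{*}$, goes once around $0$ and returns along the same path.
Let $N$ be the kernel of $\pi_{1}(T,t) \to \pi_{1}(\C^{*},t)$.
It is normally generated by small loops around the points of $\Sigma$, and $\pi_{1}(T,t)=N\langle \gamma \rangle$.
Monodromy acts on $H^{*}(\Phi)$ by ring automorphisms.

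The sheaves $\mc{R}^{k} \coloneqq R^{k}h_{*}\R_{V}$ on $\C^{*}$ are constructible.
A constructible sheaf on an affine curve has no cohomology in degrees greater than one (see \cite[Chapter 4]{Dim} for these facts).
Hence the Leray spectral sequence gives an injection
\begin{equation}\label{eq:leray}
H^{1}(\C^{*}, \mc{R}^{k-1}) \hookrightarrow H^{k}(V).
\end{equation}

\begin{lem}\label{lem:mono}
The group $N$ acts trivially on $H^{2}(\Phi)$, and $1$ is not an eigenvalue of $\gamma$ on $H^{2}(\Phi)$.
\end{lem}

\begin{proof}
Let $\mc{G}$ be the image of $\mc{R}^{2} \to j_{*}j^{*}\mc{R}^{2}$.
By (\ref{eq:leray}) we have $H^{1}(\C^{*}, \mc{R}^{2})=0$.
Since the kernel of $\mc{R}^{2} \to \mc{G}$ has no $H^{2}$, also $H^{1}(\C^{*}, \mc{G})=0$.
The Euler characteristic of $\C^{*}$ is zero, so
\[
\dim H^{0}(\C^{*}, \mc{G})=\chi(\C^{*}, \mc{G})=\sum_{c \in \Sigma}\bigl(\dim \mc{G}_{c}-b_{2}(\Phi)\bigr).
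\]
The stalk $\mc{G}_{c}$ is contained in the invariants of the local monodromy at $c$ on $H^{2}(\Phi)$.
Thus every summand is non-positive, and hence zero.
It follows that these local monodromies are trivial, that $\mc{G}$ is a local system on $\C^{*}$, and that it has no non-zero global section.
\end{proof}

Let $I \subset H^{1}(\Phi)$ be the generalized eigenspace of $\gamma$ for the eigenvalue $1$.
Let $\mc{I} \subset j^{*}\mc{R}^{1}$ be the smallest local subsystem whose stalk at $t$ contains $I$.
It is independent of the choices of $t$ and $\gamma$.
Since $\gamma I=I$, we have
\[
\mc{I}_{t}=\sum_{\sigma \in N}\sigma I.
\]

\begin{lem}\label{lem:iso}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] $a \cup b=0$ for all $a, b \in I$.
\item[\textup{(2)}] $\dim_{\R}I \geq 3$.
\item[\textup{(3)}] The natural map $H^{1}(\C^{*}, j_{!}\mc{I}) \to H^{2}(V)$ is surjective.
\end{enumerate}
\end{lem}

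\begin{proof}
The product $a \cup b$ lies in the generalized eigenspace of $\gamma$ on $H^{2}(\Phi)$ for the eigenvalue $1$.
Hence (1) follows from Lemma \ref{lem:mono}.

By the same lemma and the Leray spectral sequence over $\Delta^{*}$,
\[
H^{2}(h^{-1}(\Delta^{*}))=H^{1}(\Delta^{*}, \mc{R}^{1})=H^{1}(\Delta^{*}, \mc{I}) \cong \Coker(\gamma-1 \colon I \to I).
\]
Since $H^{2}(\A^{n})=0$, the Mayer--Vietoris sequence for $\A^{n}=V \cup h^{-1}(\Delta)$ shows that the restriction
\begin{equation}\label{eq:res}
H^{2}(V) \to H^{2}(h^{-1}(\Delta^{*}))=H^{1}(\Delta^{*}, \mc{I})
\end{equation}
is injective. This proves (2).

Let $\mc{F}$ be the extension of $\mc{I}$ by zero to $\C$.
Then $H^{2}(\C, \mc{F})=0$.
Moreover $H^{1}(\Delta, \mc{F})=0$, because $\mc{F}$ is locally constant on $\Delta^{*}$ and so its cohomology on $\Delta$ is its stalk at $0$.
By the Mayer--Vietoris sequence for $\C=\C^{*} \cup \Delta$, the restriction $H^{1}(\C^{*}, j_{!}\mc{I}) \to H^{1}(\Delta^{*}, \mc{I})$ is surjective.
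It factors through the injection (\ref{eq:res}), which proves (3).
\end{proof}

\begin{prop}\label{prop:pencil}
There is a dominant morphism $p \colon \Phi \to C$ to a smooth curve such that $\mc{I}_{t} \subset p^{*}H^{1}(C)$.
\end{prop}

\begin{proof}
For $\sigma \in N$, let $\Lambda_{\sigma} \subset \Ol{1}(\Phi)$ be the complex span of the forms $a^{+}$ with $a \in \sigma I$.
The cup product vanishes on $\sigma I$.
By Lemmas \ref{lem:plus} and \ref{lem:iso}, we have $\dim_{\C}\Lambda_{\sigma} \geq 2$, and any two elements of $\Lambda_{\sigma}$ have zero wedge product.
Hence $\Lambda_{\sigma}$ spans a line $L_{\sigma}$ in the $\C(\Phi)$-vector space of rational $1$-forms.
As the forms are closed, $L_{\sigma}=\C(\Phi)\,dg$ whenever $g$ is a non-constant ratio of two elements of $\Lambda_{\sigma}$.

We claim that all the lines $L_{\sigma}$ coincide.
Suppose that $L_{\sigma^{-1}} \neq L_{1}$ for some $\sigma \in N$.
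Choose $a, a' \in I$ such that $a^{+}$ and $a'^{+}$ are linearly independent over $\C$, and write $a'^{+}=g\,a^{+}$.
Choose also a non-zero $b \in \sigma^{-1}I$.
Since $\sigma$ acts trivially on $H^{2}(\Phi)$, Lemma \ref{lem:plus} gives
\begin{align}
(\sigma a)^{+} \wedge (\sigma b)^{+} &= a^{+} \wedge b^{+} \neq 0, \label{eq:wedge}\\
(\sigma a')^{+} \wedge (\sigma b)^{+} &= g\,a^{+} \wedge b^{+}. \notag
\end{align}
The forms $(\sigma a)^{+}$ and $(\sigma a')^{+}$ both lie in $L_{\sigma}$, so their ratio is $g$.
Therefore $L_{\sigma}=\C(\Phi)\,dg=L_{1}$.
But $(\sigma b)^{+} \in L_{1}$, so the left-hand side of (\ref{eq:wedge}) vanishes.
This contradiction proves the claim.

Now Lemma \ref{lem:cdf} applies to $\sum_{\sigma \in N}\Lambda_{\sigma}$ and gives a dominant morphism $p \colon \Phi \to C$.
By Lemma \ref{lem:plus} (2), the mixed Hodge substructure $p^{*}H^{1}(C)$ contains every $\sigma I$.
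\end{proof}

\begin{prop}\label{prop:rank}
Any two logarithmic $2$-forms on $V$ are linearly dependent over $\C(\A^{n})$.
\end{prop}

\begin{proof}
\noindent \underline{Step 1}:
We put the morphism of Proposition \ref{prop:pencil} in a family.
Let $k \subset \C$ be a countable algebraically closed subfield containing $\Sigma$ and the coefficients of $h$.
Take $t \notin k$, and let $p \colon \Phi \to C$ be as in that proposition.
Then $p$ and $C$ are defined over a finitely generated $k[t]$-subalgebra $A \subset \C$.

Set $M=\Spec(A \otimes_{k}\C)$, and let $m \in M$ be the point given by the inclusion $A \subset \C$.
The element $t \in A$ defines a dominant morphism $M \to \A^{1}$ sending $m$ to the point $t$.
Inverting a non-zero element of $A$ does not remove $m$.
We may therefore assume the following:
\begin{itemize}
\item $M \to \A^{1}$ is smooth and has image in $T$.
\item $C$ is the fiber over $m$ of a family $\mc{C} \to M$, obtained from a smooth projective family of curves by removing a divisor finite and \'etale over $M$.
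\item $p$ is the fiber over $m$ of an $M$-morphism $V \times_{\C^{*}}M \to \mc{C}$.
\end{itemize}
Choose a smooth affine locally closed curve $T' \subset M$ through $m$ which is \'etale over $T$.
By restriction we obtain morphisms
\[
V' \coloneqq V \times_{\C^{*}}T' \xrightarrow{\ P\ } \mc{C}' \xrightarrow{\ q\ } T',
\]
where $\mc{C}'$ is a smooth surface, and both $q$ and $q \circ P$ are topologically locally trivial.

\noindent \underline{Step 2}:
We show that the pull-back to $V'$ of every class in $H^{2}(V)$ comes from $\mc{C}'$.
The morphism of local systems
\[
P^{*} \colon R^{1}q_{*}\R \to R^{1}(q \circ P)_{*}\R
\]
is injective because $p$ is dominant.
Its image contains the pull-back $\mc{I}'$ of $\mc{I}$, since this holds at $m$ and $T'$ is connected.
By Lemma \ref{lem:iso} (3) and the functoriality of the Leray spectral sequence, the image of $H^{2}(V) \to H^{2}(V')$ is contained in that of $H^{1}(T', \mc{I}') \to H^{2}(V')$.
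The latter map factors as
\[
H^{1}(T', \mc{I}') \to H^{1}(T', R^{1}q_{*}\R) \to H^{2}(\mc{C}') \xrightarrow{\ P^{*}\ } H^{2}(V').
\]

\noindent \underline{Step 3}:
Let $\omega \in \Ol{2}(V)$.
The class of its pull-back to $V'$ lies in $F^{2}H^{2}(V', \C)$, and by Step 2 in the image of $P^{*}$.
By Theorem \ref{thm:del} (1) and (2), this pull-back equals $P^{*}\ol{\omega}$ as a form, for some $\ol{\omega} \in \Ol{2}(\mc{C}')$.
Since $\mc{C}'$ is a surface and $V' \to V$ is \'etale, any two elements of $\Ol{2}(V)$ are linearly dependent at a general point of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
\noindent \underline{Step 1}:
We construct the function field of $B$.
Theorem \ref{thm:del} (3), applied to $V \subset \P^{n}$, gives $W_{2}H^{2}(V)=0$.
Hence only the Hodge types $(2,1)$, $(1,2)$ and $(2,2)$ occur in $H^{2}(V)$, and $\dim \Ol{2}(V) \geq b_{2}(V)/2>1$.
Take $\omega, \omega' \in \Ol{2}(V)$ linearly independent over $\C$.
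By Proposition \ref{prop:rank}, $\omega'=g\omega$ for some $g \in \C(\A^{n})$.

By Lemma \ref{lem:vanish}, every non-zero element of $\Ol{2}(V)$ has a pole along $\{h=0\}$, and this pole is simple.
If $g$ belonged to $\C(h)$, it would thus take a finite value $c$ at $h=0$.
Then $\omega'-c\omega$ would be a non-zero logarithmic form without a pole there, which is impossible.
As $\C(h)$ is algebraically closed in $\C(\A^{n})$, the functions $g$ and $h$ are algebraically independent.

Let $K$ be the algebraic closure of $\C(g,h)$ in $\C(\A^{n})$.
We have $dg \wedge \omega=0$ since $\omega$ and $\omega'$ are closed.
Moreover $(dh/h) \wedge \omega \in \Ol{3}(V)=0$.
Hence $\omega$ is a multiple of $dg \wedge dh$, and
\begin{equation}\label{eq:field}
K=\{f \in \C(\A^{n}) \mid df \wedge \omega=0\}.
\end{equation}
By Proposition \ref{prop:rank}, each element of $\Ol{2}(V)$ has the form $u\,dg \wedge dh$.
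Since it is closed, $u \in K$.

\noindent \underline{Step 2}:
Let $f \in K \setminus \{0\}$, and let $s$ be an irreducible polynomial such that $f$ has order $e \neq 0$ along $\{s=0\}$.
We show that $s \in K$.
We may assume that $s$ is not a constant multiple of $h$, so that $\omega$ is regular at the general point of $\{s=0\}$.

The residue of $(df/f) \wedge \omega=0$ along $\{s=0\}$ is $e$ times the restriction of $\omega$ to this divisor.
Hence the restriction vanishes.
It follows that the logarithmic $3$-form $(ds/s) \wedge \omega$ on $V \setminus \{s=0\}$ has no pole along $\{s=0\}$, and so is regular on $V$.
By Lemma \ref{lem:vanish} it is zero, and $s \in K$ by (\ref{eq:field}).

Set $R=K \cap \mc{O}(\A^{n})$.
We have shown that $R$ is factorially closed and has fraction field $K$.
In particular $R$ is factorial, and each prime element $s$ of $R$ is irreducible in $\mc{O}(\A^{n})$ and satisfies $s\mc{O}(\A^{n}) \cap R=sR$.
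By Theorem \ref{thm:zar}, $R$ is finitely generated.

\noindent \underline{Step 3}:
No prime divisor $\{s=0\} \subset \A^{n}$ is mapped to a point of $B$.
Indeed, $s$ would divide all elements of a maximal ideal $\mathfrak{m} \subset R$.
Then $s \in R$ and $\mathfrak{m} \subset sR$, although $\mathfrak{m}$ has height two.
Since $B$ has finitely many singular points, $\pi^{*}\theta$ is regular in codimension one.
This proves (1).

By Step 1, each element of $\Ol{2}(V)$ equals $\pi^{*}(f\theta/h)$ for some $f \in K$.
Let $s$ be a prime element of $R$.
The pull-back of the curve $\{s=0\} \subset B$ is a reduced prime divisor which dominates it.
Hence $\pi$ is smooth at the general point of this divisor, and $\pi^{*}\theta$ does not vanish there.
As $f\,\pi^{*}\theta$ is regular on $\A^{n}$, the function $f$ has no pole along $\{s=0\}$.
Thus $f \in R$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:main} and the corollaries}
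\label{sec:main}

We need three lemmas.
The first recovers the base curve of a bundle from the surface $B$.

\begin{lem}\label{lem:curve}
Let $U \cong \A^{n}$.
Let $h \in \mc{O}(U)$ define a reduced hypersurface $F$ with an $\A^{n-2}$-bundle structure $\rho \colon F \to C$, where $C$ is a smooth affine curve of genus at least two.
Set $V=U \setminus F$.
\begin{enumerate}
\item[\textup{(1)}] We have $b_{3}(V)=0$ and $b_{2}(V) \geq 4$.
\item[\textup{(2)}] Let $\pi \colon U \to B=\Spec R$ be a dominant morphism to a factorial affine surface such that $h$ is a prime element of $R$.
Let $\theta$ generate the canonical sheaf of $B$.
Suppose that $\pi^{*}\theta$ is regular and that $\Ol{2}(V) \subset R \cdot \pi^{*}\theta/h$.
Then $\pi|_{F}=\nu \circ \rho$ for an isomorphism $\nu$ from $C$ onto $\Gamma \coloneqq \{h=0\} \subset B$, and the canonical bundle of $C$ is trivial.
\end{enumerate}
\end{lem}

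\begin{proof}
Since $U$ is contractible and $F$ is smooth, the residue maps in the Gysin sequence give isomorphisms of mixed Hodge structures
\[
H^{k}(V) \cong H^{k-1}(F)(-1) \cong H^{k-1}(C)(-1) \qquad (k \geq 1).
\]
This proves (1). Taking $F^{2}$ for $k=2$, we also get
\begin{equation}\label{eq:residue}
\Res_{F}\Ol{2}(V)=\rho^{*}\Ol{1}(C).
\end{equation}

We turn to (2).
The surface $B$ is normal with trivial canonical sheaf, hence Gorenstein.
By adjunction, $\omega_{\Gamma}$ is freely generated by $\eta_{0} \coloneqq \Res_{\Gamma}(\theta/h)$.
Since $\pi^{*}\theta$ is regular and $dh \wedge \pi^{*}\theta=0$, the form $\pi^{*}\theta/h$ has at most a logarithmic pole along $F$.
Let $\zeta$ be its residue, a regular $1$-form on $F$.

By (\ref{eq:residue}), we have $\rho^{*}\Ol{1}(C) \subset R|_{F} \cdot \zeta$.
The left-hand side has dimension at least two, so $\pi|_{F} \colon F \to \Gamma$ is not constant.
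A general point of $F$ is therefore mapped to a point where $B$ and $\Gamma$ are smooth, and $\zeta=(\pi|_{F})^{*}\eta_{0}$.
The same inclusion now shows that $\pi|_{F}$ is constant on the general fibers of $\rho$.
Hence $\pi|_{F}=\nu \circ \rho$ for a dominant morphism $\nu \colon C \to \Gamma$.
The form $\nu^{*}\eta_{0}$ is regular on $C$ because $\zeta$ is regular on $F$, and
\begin{equation}\label{eq:dual}
\Ol{1}(C) \subset \nu^{*}H^{0}(\Gamma, \omega_{\Gamma}).
\end{equation}

Let $\ol{C} \to \ol{\Gamma}$ be the induced morphism of smooth projective models.
By (\ref{eq:dual}), every regular $1$-form on $\ol{C}$ is the pull-back of a rational form on $\ol{\Gamma}$, which must itself be regular.
Hence the two curves have the same genus.
As it is at least two, $\ol{C} \to \ol{\Gamma}$ is an isomorphism by the Hurwitz formula.
We may thus write $C \subset \Gamma^{\nu} \subsetneq \ol{C}$, where $\Gamma^{\nu}$ is the normalization of the affine curve $\Gamma$.

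Suppose that there is a point $p \in \Gamma^{\nu} \setminus C$.
Choose $p' \in \ol{C} \setminus \Gamma^{\nu}$ and a rational $1$-form $\eta$ on $\ol{C}$ with simple poles at $p$ and $p'$ and no other pole.
Then $\eta \in \Ol{1}(C)$, so $\eta$ is a section of $\omega_{\Gamma}$ by (\ref{eq:dual}).
However, it has exactly one non-zero residue on $\Gamma^{\nu}$, contrary to Theorem \ref{thm:ros}.

Hence $C=\Gamma^{\nu}$.
The generator $\eta_{0}$ of $\omega_{\Gamma}$ is then regular on $\Gamma^{\nu}$, so $\omega_{\Gamma}=\nu_{*}\omega_{C}$.
By Theorem \ref{thm:ros}, $\nu$ is an isomorphism, and $\eta_{0}$ trivializes the canonical bundle of $C$.
\end{proof}

The second lemma describes the possible charts of a blow-up.

\begin{lem}\label{lem:chart}
Let $n \geq 3$, and let $\vp \colon X \to \A^{n}$ be the blow-up along a smooth closed curve $Z$, with exceptional divisor $E$.
Suppose that $E$ meets an open subset $U_{0} \subset X$ isomorphic to the complement of a closed subset of codimension at least two in $\A^{n}$.
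Then there are an irreducible polynomial $h \in \mc{O}(\A^{n})$ vanishing on $Z$ and an open subset $U \cong \A^{n}$ of $X$ such that:
\begin{enumerate}
\item[\textup{(1)}] The divisor of $h$ on $U$ is $F \coloneqq E \cap U$, and $\vp$ maps $U \setminus F$ isomorphically onto $\A^{n} \setminus \{h=0\}$.
\item[\textup{(2)}] $\vp|_{F}$ is an $\A^{n-2}$-bundle over a dense open subset $Z^{\circ} \subset Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Pic(U_{0})=0$ and $\mc{O}(U_{0})^{*}=\C^{*}$.
Hence the prime divisors contained in $X \setminus U_{0}$ form a basis of $\Pic(X)=\Z E$.
So there is exactly one of them, say $D$, and $D \neq E$ by assumption.
It is the strict transform of a hypersurface $\{h=0\}$ with $h$ irreducible.
If $e$ is the multiplicity of $h$ along $Z$, then $D \sim -eE$.
Since $D$ generates $\Pic(X)$, we get $e=1$.

Let $J$ be the ideal of $Z$.
Then $D$ is the zero divisor of $h$ as a section of $J\mc{O}_{X}=\mc{O}_{X}(-E)$, and therefore
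\[
U \coloneqq X \setminus D=\Spec \mc{O}(\A^{n})[J/h].
\]
As $U \setminus U_{0}$ has codimension at least two, $\mc{O}(U)=\mc{O}(U_{0})$ is a polynomial ring.
Hence $U \cong \A^{n}$, and (1) is clear.

The fiber of $E$ over $z \in Z$ is the space $\P^{n-2}$ of normal directions to $Z$ at $z$.
The divisor $D$ cuts out in it the zero set of the linear form $dh_{z}$.
Thus (2) holds with $Z^{\circ}=\{z \in Z \mid dh_{z} \neq 0\}$, which is non-empty since $e=1$.
\end{proof}

The third lemma provides charts when the center lies in a plane.

\begin{lem}\label{lem:plane}
Let $n \geq 3$, and let $Z \subset \A^{2} \times \{0\} \subset \A^{n}$ be a smooth closed curve.
Then $\Bl_{Z}\A^{n}$ is covered by affine spaces.
\end{lem}

\begin{proof}
Use coordinates $(x,y) \in \A^{2} \times \A^{n-2}$, and let $f(x)$ be a reduced equation of $Z$ in $\A^{2}$.
The complement of the strict transform of $\{f(x)=0\}$ is an affine space with coordinates $(x, y/f(x))$.
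For each linear map $L \colon \C^{n-2} \to \C^{2}$, the automorphism $(x,y) \mapsto (x+Ly, y)$ preserves $Z$ and lifts to the blow-up.
Hence the complement $U_{L}$ of the strict transform of $\{f(x+Ly)=0\}$ is also isomorphic to $\A^{n}$.

If $(x,y) \notin Z$, then $f(x+Ly) \neq 0$ for some $L$.
A point of the exceptional divisor over $(x,0) \in Z$ is represented by a vector $(v,w)$ with $(df_{x}(v), w) \neq (0,0)$.
It lies in $U_{L}$ when $df_{x}(v+Lw) \neq 0$, and this holds for some $L$ because $df_{x} \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\vp \colon X \to \A^{n}$ be the blow-up and $E$ its exceptional divisor.
We first check the hypothesis of Lemma \ref{lem:chart}.
It holds by definition when $X$ is of class $\mc{A}$.
In the other case, the given open subset isomorphic to $\A^{n}$ must meet $E$.
Otherwise it would be a proper affine open subset of $\A^{n}$, hence the complement of a hypersurface, and it would have a non-constant unit.

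Take $h$, $U$, $F$ and $Z^{\circ}$ as in Lemma \ref{lem:chart}, and identify $U \setminus F$ with $V=\A^{n} \setminus \{h=0\}$.
By Lemma \ref{lem:curve} (1), we have $b_{3}(V)=0$ and $b_{2}(V) \geq 4$.
Theorem \ref{thm:fib}, applied to $h \in \mc{O}(\A^{n})$, gives a morphism $\pi \colon \A^{n} \to B$.
The composite $\pi \circ \vp|_{U}$ satisfies the hypotheses of Lemma \ref{lem:curve} (2).
Hence $\pi$ maps $Z^{\circ}$ isomorphically onto $\Gamma=\{h=0\} \subset B$, and $Z^{\circ}$ has trivial canonical bundle.

Since $h$ vanishes on $Z$, the morphism $\pi$ maps all of $Z$ to $\Gamma$.
This gives a retraction of $Z$ onto its dense open subset $Z^{\circ}$, so $Z=Z^{\circ}$.
This proves (1).
If $n=3$, then $B \cong \A^{2}$ by Theorem \ref{thm:cgm}, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planar}]
The implication $(1) \Rightarrow (2)$ holds by definition.
Theorem \ref{thm:main} gives $(2) \Rightarrow (3)$, and Lemma \ref{lem:plane} gives $(3) \Rightarrow (1)$.
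\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Let $h$ be a reduced equation of the hypersurface.
By Lemma \ref{lem:curve} (1), Theorem \ref{thm:fib} applies to $h$.
By Lemma \ref{lem:curve} (2), $Z$ has trivial canonical bundle and is isomorphic to a closed curve in $B$.
When $n=3$, we have $B \cong \A^{2}$ by Theorem \ref{thm:cgm}.
\end{proof}

\begin{thebibliography}{BHSV08}

\bibitem[AKZ24]{AKZ}
I.~Arzhantsev, S.~Kaliman and M.~Zaidenberg,
\textit{Varieties covered by affine spaces, uniformly rational varieties and their cones},
Adv. Math. \textbf{437} (2024), 109449.

\bibitem[APS14]{APS}
I.~Arzhantsev, A.~Perepechko and H.~S\"u{\ss},
\textit{Infinite transitivity on universal torsors},
J. Lond. Math. Soc. \textbf{89} (2014), 762--778.

\bibitem[Bau97]{Bau}
I.~Bauer,
\textit{Irrational pencils on non-compact algebraic manifolds},
Internat. J. Math. \textbf{8} (1997), 441--450.

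\bibitem[BHSV08]{BHSV}
G.~Bodn\'ar, H.~Hauser, J.~Schicho and O.~Villamayor,
\textit{Plain varieties},
Bull. Lond. Math. Soc. \textbf{40} (2008), 965--971.

\bibitem[BB14]{B-B}
F.~Bogomolov and C.~B\"ohning,
\textit{On uniformly rational varieties},
in: Topology, geometry, integrable systems, and mathematical physics, Amer. Math. Soc. Transl. Ser. 2, vol. 234, 2014, 33--48.

\bibitem[Cat91]{Cat}
F.~Catanese,
\textit{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations},
Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[CGM15]{CGM}
S.~Chakraborty, R.~V.~Gurjar and M.~Miyanishi,
\textit{Factorially closed subrings of commutative rings},
Algebra Number Theory \textbf{9} (2015), 1137--1158.

\bibitem[Del71]{Del}
P.~Deligne,
\textit{Th\'eorie de Hodge, II},
Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Dim04]{Dim}
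A.~Dimca,
\textit{Sheaves in topology},
Universitext, Springer, 2004.

\bibitem[For17]{For}
F.~Forstneri\v{c},
\textit{Stein manifolds and holomorphic mappings},
2nd ed., Springer, 2017.

\bibitem[Gro89]{Gro}
M.~Gromov,
\textit{Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem[KKT18]{KKT}
S.~Kaliman, F.~Kutzschebauch and T.~T.~Truong,
\textit{On subelliptic manifolds},
Israel J. Math. \textbf{228} (2018), 229--247.

\bibitem[KZ99]{K-Z}
S.~Kaliman and M.~Zaidenberg,
\textit{Affine modifications and affine hypersurfaces with a very transitive automorphism group},
Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[LT17]{L-T}
F.~L\'arusson and T.~T.~Truong,
\textit{Algebraic subellipticity and dominability of blow-ups of affine spaces},
Doc. Math. \textbf{22} (2017), 151--163.

\bibitem[PS08]{P-S}
C.~Peters and J.~Steenbrink,
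\textit{Mixed Hodge structures},
Springer, 2008.

\bibitem[Ser88]{Ser}
J.-P.~Serre,
\textit{Algebraic groups and class fields},
Graduate Texts in Mathematics, vol. 117, Springer, 1988.

\bibitem[Zar54]{Zar}
O.~Zariski,
\textit{Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert},
Bull. Sci. Math. \textbf{78} (1954), 155--168.

\end{thebibliography}

\end{document}
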